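\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Jr}{\mathrel{\mathscr{J}}}
\newcommand{\Rr}{\mathrel{\mathscr{R}}}
\newcommand{\Lr}{\mathrel{\mathscr{L}}}
\newcommand{\Jle}{\leqslant_{\mathscr{J}}}
\newcommand{\cost}[1]{\operatorname{cost}(#1)}
\newcommand{\upol}{\mathit{UPol}}
\newcommand{\dyck}{\mathrm{Dyck}}
\newcommand{\idp}{\operatorname{idp}}

\title{Tight quantum query bounds for aperiodic monoids\\ via unambiguous polynomial closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

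\begin{document}
\maketitle

\begin{abstract}
We study how the quantum query complexity of a star-free language grows with its syntactic monoid. We prove that a product of $n$ elements of an aperiodic monoid of size $N$ can be computed with $2^{O(N^{1/3})}\sqrt n$ queries. This matches the known lower bound up to the constant in the exponent. We also prove the bound $2^{O(h)}\sqrt n$ for aperiodic monoids of $\mathscr J$-depth $h$. It follows that the Dyck language of depth $k\leq\log_2 n$ has complexity $2^{\Theta(k)}\sqrt n$. The bound in terms of size rests on a quantitative transfer theorem for unambiguous polynomial closure.
\end{abstract}

\section{Introduction}

The star-free languages are those recognized by finite aperiodic monoids. This theorem of Sch\"utzenberger~\cite{sch} often explains which resources are needed to recognize a regular language. Quantum query complexity provides a striking example. Here, an algorithm reads the letters of a word of length $n$ in superposition, and only the number of reads is counted. Aaronson, Grier and Schaeffer~\cite{ags} proved that every star-free language can be recognized with $\sqrt n\,(\log n)^{O(1)}$ queries, which is a far-reaching extension of Grover search.

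The exponent hidden in this bound depends on the language, and the bound becomes useless as soon as the monoid is moderately large. This raises a natural question, which Ambainis, Balodis, Iraids, Pr\=usis and Smotrovs~\cite{abips} single out as the main problem left open by~\cite{ags}: \emph{how fast does the number of queries grow with the complexity of the language?}

\paragraph{Earlier bounds.} The standard test case is the language $\dyck_k$ of well-parenthesized words of nesting depth at most $k$. Ambainis et al.~\cite{dyck} gave an algorithm with $O(\sqrt n\,(\log n)^{k/2})$ queries. They also proved the lower bound $2^{\Omega(k)}\sqrt n$ for $k\leq\log_2 n$. Childs, Kothari, Kovacs-Deak, Sundaram and Wang~\cite{dc} reduced the logarithmic overhead for a basic star-free language, by carrying out divide and conquer inside the adversary bound.

For general aperiodic monoids of size $N$, the closest work is by Lee and Santha~\cite{ls}. They obtain an upper bound of the form $\sqrt n\,(\log n)^{O((N\log N)^{1/3})}$, and they observe that the Dyck languages force $2^{\Omega(N^{1/3})}\sqrt n$ queries. Thus, the exponent $1/3$ is due to them. Two gaps remained: in the base of the exponential, and in its exponent.

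\paragraph{Unambiguous polynomial closure.} Our starting point lies in language theory. The \emph{unambiguous polynomial closure} $\upol(\Cs)$ of a class $\Cs$ is obtained by closing $\Cs$ under disjoint union and unambiguous marked concatenation. It was described algebraically by Pin, Straubing and Th\'erien~\cite{pst}. Place and Zeitoun~\cite{pz} showed that left and right \emph{deterministic} concatenations already generate it. They also showed that the languages of $\Cs$ needed to build a language $L\in\upol(\Cs)$ are recognized by the syntactic monoid of~$L$.

We read this as an algorithmic principle. A word can be evaluated in the larger monoid by adaptively evaluating some of its factors in a \emph{quotient of that same monoid}. Hence, one may hope to reach any aperiodic monoid through a tower of its own quotients, in which the unambiguous steps are cheap.

\paragraph{Contributions.} We close both gaps. All implied constants below are absolute.
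\begin{itemize}
\item A word of length $n$ can be evaluated in any aperiodic monoid of size $N$ with $2^{O(N^{1/3})}\sqrt n$ queries (Theorem~\ref{thm:size}). Hence, the worst case is $2^{\Theta(N^{1/3})}\sqrt n$ as soon as $n\geq 2^{N^{1/3}}$.
\item For aperiodic monoids of $\mathscr J$-depth $h$, the bound is $2^{O(h)}\sqrt n$, whatever their size (Corollary~\ref{cor:depth}).
\item The complexity of $\dyck_k$ is $2^{\Theta(k)}\sqrt n$ for $k\leq\log_2 n$ (Corollary~\ref{cor:dyck}).
\end{itemize}
The upper bounds are our contribution. The matching lower bounds are those of~\cite{dyck}.

The proofs use two transfer theorems. The first says that adding a layer of $\mathscr J$-classes to an aperiodic monoid costs a \emph{constant} factor. As in~\cite{pz}, its proof cuts words where a Green class drops, and carries a left and a right context through the induction. The new ingredient is a random choice of cuts at all scales at once, in the spirit of quicksort.

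The second says that an unambiguous step costs a factor polynomial in a nilpotency index. This is a quantitative form of the principle above. The induction of~\cite{pz} was not designed to keep the number of cuts small, so we obtain the cuts from the polynomial method instead. The link between unambiguous products and nilpotent ideals is due to Almeida, Margolis, Steinberg and Volkov~\cite{amsv}. Lee and Santha also draw on this representation theory, and we claim no priority for bringing it to the problem.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} introduces monoids and the composition rules for query complexity. Section~\ref{sec:layer} proves the first transfer theorem and derives the results on depth. Section~\ref{sec:upol} is about unambiguous polynomial closure. Section~\ref{sec:size} combines the two theorems to bound the complexity in terms of size.

\section{Preliminaries}\label{sec:prelim}

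We recall the algebraic notions that we need. We then present the measure of complexity used in all proofs. Throughout, $A$ is a finite alphabet, and $[P]\in\{0,1\}$ denotes the truth value of a property $P$.

\subsection{Finite monoids}

Apart from $A^*$, all monoids are finite. We write $s\Jle t$ when $s\in MtM$, and $\mathscr J,\mathscr R,\mathscr L$ for the Green equivalences. The \emph{$\mathscr J$-depth} of $M$ is the largest number of elements in a strict $\mathscr J$-chain. We write $s^\omega$ for the idempotent power of $s$, and $M$ is \emph{aperiodic} when $s^{\omega+1}=s^\omega$ for all $s\in M$. The next lemma is classical.

\begin{lemma}\label{lem:green}
Let $s,t\in M$. If $st\Jr s$, then $st\Rr s$. If $st\Jr t$, then $st\Lr t$. If both hold, the $\mathscr J$-class of $s$ contains an idempotent. When $M$ is aperiodic, each element is determined by its $\mathscr R$-class and its $\mathscr L$-class, and the $\mathscr J$-class of $1$ is $\{1\}$.
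\end{lemma}

An \emph{ideal} is a possibly empty set $Z\subseteq M$ such that $MZM\subseteq Z$. The Rees quotient $M/Z$ is obtained by merging $Z$ into a zero, and we let $M/\emptyset=M$.

\begin{example}\label{ex:dyck}
The language $\dyck_k$ is recognized by the monoid $D_k$ of partial maps on $\{0,\dots,k\}$ generated by $i\mapsto i+1$ and $i\mapsto i-1$. A nonzero element of $D_k$ is a translation restricted to an interval. Hence, $D_k$ is aperiodic and $|D_k|\leq 1+\sum_{i=1}^{k+1}i^2\leq(k+2)^3$. Moreover, $D_k$ is closed under taking inverses of partial maps. If $s=xty$ has the same rank as $t$, then $t=x^{-1}sy^{-1}$. Therefore, $D_k$ has $\mathscr J$-depth at most $k+2$.
\end{example}

\subsection{Query complexity}

Let $D\subseteq A^n$ and let $f$ be a function defined on $D$. We write $Q(f)$ for the least number of queries to the letters of $x\in D$ with which a quantum algorithm can output $f(x)$ with probability at least $2/3$. We never manipulate quantum algorithms directly. Instead, we use the dual adversary bound.

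A \emph{factorization of size $c$} of a real matrix $G$ indexed by $D\times D$ consists of real vectors $u_{x,i},v_{x,i}$, for $x\in D$ and $1\leq i\leq n$, such that for all $x,y\in D$,
\[
\sum_{i:\,x_i\neq y_i}\langle u_{x,i},v_{y,i}\rangle=G(x,y),\qquad
\sum_i\|u_{x,i}\|^2\leq c,\qquad \sum_i\|v_{y,i}\|^2\leq c .
\]
We let $\cost f$ be the least size of a factorization of the matrix $[f(x)\neq f(y)]$.

\begin{theorem}[Lee, Mittal, Reichardt, \v Spalek, Szegedy~\cite{lmrss}]\label{thm:adv}
We have $Q(f)=\Theta(\cost f)$, with constants that do not depend on $f$, $n$ or $A$.
\end{theorem}

Two observations are used repeatedly. First, sizes add when matrices are added, by taking direct sums. Second, suppose that $H(x,y)=\langle a_x,b_y\rangle$, where all $a_x,b_y$ have squared norm at most $d$. Then multiplying $G$ entrywise by $H$ multiplies the size by at most $d$, by taking tensor products.

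The first four rules below are standard in substance (see~\cite{lmrss,dc}). We include proofs because it is essential that $b$ has coefficient exactly $1$ in Item~\ref{r:branch}, and that no constant is lost in Item~\ref{r:or}.

\begin{lemma}\label{lem:rules}
The following properties hold for functions defined on $D\subseteq A^n$.
\begin{enumerate}
\item\label{r:letter} The function $x\mapsto x_i$ has cost at most $1$.
\item\label{r:branch} If the restriction of $f$ to each fiber of $g$ has cost at most $b$, then $\cost f\leq 2\cost g+b$.
\item\label{r:or} Let $f_1,\dots,f_r$ be Boolean and let $C=(\sum_i\cost{f_i}^2)^{1/2}$. Then $\cost{f_1\vee\dots\vee f_r}\leq C$.
\item\label{r:first} With the same notation, the function giving the least $i$ such that $f_i(x)=1$, or reporting that there is none, has cost $O(C)$.
\item\label{r:random} Let $D'$ be a random subset of $D$ such that $\cost{f|_{D'}}\leq b$ always holds. Assume that $\Pr(x\notin D')\leq\delta$ for every $x\in D$, where $0<\delta<1/3$. Then $\cost f\leq b/(1-3\delta)$.
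\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{r:letter}, let $u_{x,i}=v_{x,i}=1$ and let all other vectors be zero.

For Item~\ref{r:branch}, take orthonormal vectors $e_z$ indexed by the values of $f$. We have $[f(x)\neq f(y)]=\langle(1,e_{f(x)}),(1,-e_{f(y)})\rangle$. Hence, $[f(x)\neq f(y)][g(x)\neq g(y)]$ has a factorization of size $2\cost g$. Placing the factorizations for the fibers in orthogonal spaces gives one of size $b$ for $[f(x)\neq f(y)][g(x)=g(y)]$. We add the two.

For Item~\ref{r:or}, we may assume that no $f_i$ is constant. Let $u^i,v^i$ be a factorization for $f_i$ of size $c_i=\cost{f_i}>0$, where $u^i_x$ stands for the $n$-tuple of vectors attached to $x$. If the disjunction holds at $x$, choose $i$ with $f_i(x)=1$, and let $p_x$ be $\sqrt{C/c_i}\,u^i_x$, placed in the $i$-th summand of a direct sum. If it fails at $y$, let $q_y=\bigoplus_i\sqrt{c_i/C}\,v^i_y$. Let $p_x$ and $q_y$ be zero in the remaining cases. Then $u_x=p_x\oplus q_x$ and $v_y=q_y\oplus p_y$ form a factorization of size $C$.

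For Item~\ref{r:first}, choose $i$ such that $\sum_{j<i}\cost{f_j}^2$ and $\sum_{j>i}\cost{f_j}^2$ are both at most $C^2/2$. Branch on $\bigvee_{j<i}f_j$ and on $f_i$, using Items~\ref{r:branch} and~\ref{r:or}. This adds at most $4C$, and leaves a problem for which $C$ is divided by at least $\sqrt2$. The resulting series is geometric.

For Item~\ref{r:random}, extend the factorization for each possible $D'$ by zero outside $D'$, scale it by $\sqrt{\Pr(D')}$, and take the direct sum. This factorizes $[f(x)\neq f(y)]\Pr(x,y\in D')$ with size~$b$. Let $\chi_x$ be the vector with entries $\sqrt{\Pr(D')}\,[x\notin D']$, and let $\pi_x=\|\chi_x\|^2\leq\delta$. We have,
\[
1-\Pr(x,y\in D')=\pi_x+\pi_y-\langle\chi_x,\chi_y\rangle
=\big\langle(\pi_x/\sqrt\delta,\sqrt\delta,\chi_x),\ (\sqrt\delta,\pi_y/\sqrt\delta,-\chi_y)\big\rangle .
\]
Both vectors have squared norm at most $3\delta$. Therefore, $\cost f\leq b+3\delta\cost f$.
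\end{proof}

\paragraph{Procedures.} A \emph{procedure} is a finite decision tree whose inner nodes evaluate functions of the input. Each node is charged the cost of its function, restricted to the inputs that reach this node. The \emph{price} of the procedure is the largest total charge along a branch. By induction, Item~\ref{r:branch} yields the following rule: \emph{if a procedure has price $p$ and $f$ has cost at most $b$ at each leaf, then $\cost f\leq 2p+b$.}

\subsection{The complexity of a morphism}

Fix a surjective morphism $\alpha:A^*\to M$. To \emph{evaluate a word in $M$} is to compute its image under $\alpha$. Choosing $A=M$ gives the problem of multiplying $n$ elements of $M$. We let $\tau(M)\in[1,\infty]$ be the least $E\geq1$ such that,
\[
\cost{\alpha|_{A^n}}\leq E\sqrt n\quad\text{for every $n$.}
\]
Each quotient $M'$ of $M$ comes with a morphism $A^*\to M'$, so that $\tau(M')$ is defined as well. Item~\ref{r:branch} of Lemma~\ref{lem:rules} gives the following fact.

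\begin{lemma}\label{lem:join}
Let $M',M_1,\dots,M_r$ be quotients of $M$, with $r\geq1$. If the value of a word in $M'$ is determined by its values in $M_1,\dots,M_r$, then $\tau(M')\leq2\sum_i\tau(M_i)$.
\end{lemma}

Finally, all our lower bounds come from a single known result.

\begin{theorem}[Ambainis et al.~\cite{dyck}]\label{thm:lower}
There exists $c>1$ such that for $n$ even and $1\leq k\leq\log_2n$, recognizing $\dyck_k$ on words of length $n$ requires $\Omega(c^k\sqrt n)$ quantum queries.
\end{theorem}

\section{Adding a layer of $\mathscr J$-classes}\label{sec:layer}

This section is devoted to the first transfer theorem. A \emph{layer} of $M$ is a set $Z\setminus Z'$, where $Z'\subseteq Z$ are ideals, in which any two $\mathscr J$-comparable elements are $\mathscr J$-equivalent.

\begin{theorem}\label{thm:layer}
There exists an absolute constant $C_0\geq2$ with the following property. Let $M$ be aperiodic and let $Z'\subseteq Z$ be ideals such that $1\notin Z$ and $Z\setminus Z'$ is a layer. Then $\tau(M/Z')\leq C_0\,\tau(M/Z)$.
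\end{theorem}

We present the consequences first and the proof afterwards.

\subsection{Bounds in terms of depth}

\begin{corollary}\label{cor:depth}
Words of length $n$ can be evaluated in an aperiodic monoid of $\mathscr J$-depth $h$ with $2^{O(h)}\sqrt n$ quantum queries.
\end{corollary}

\begin{proof}
Let $Z_i$ be the set of elements lying at the bottom of a strict $\mathscr J$-chain with $i+1$ elements. These sets are ideals, each $Z_i\setminus Z_{i+1}$ is a layer, $Z_1=M\setminus\{1\}$ and $Z_h=\emptyset$. Evaluating a word in $M/Z_1$ amounts to deciding whether some letter has a value other than $1$. Hence, $\tau(M/Z_1)\leq2$ by Lemma~\ref{lem:rules}. Theorem~\ref{thm:layer} now gives $\tau(M)\leq C_0^{\,h}$, and we conclude with Theorem~\ref{thm:adv}.
\end{proof}

Together with Example~\ref{ex:dyck} and Theorem~\ref{thm:lower}, this settles the case of Dyck languages. It also shows that Corollary~\ref{cor:depth} is tight.

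\begin{corollary}\label{cor:dyck}
There exist constants $C\geq c>1$ such that for $n$ even and $1\leq k\leq\log_2n$, the quantum query complexity of $\dyck_k$ on words of length $n$ is $\Omega(c^k\sqrt n)$ and $O(C^k\sqrt n)$. In this range, it is $n^{1/2+o(1)}$ exactly when $k=o(\log n)$.
\end{corollary}

\subsection{Cutting at heavy factors}

We fix $M,Z,Z'$ as in Theorem~\ref{thm:layer}, and let $E=\tau(M/Z)$, which we may assume to be finite. A word $w$ is \emph{light} if $\alpha(w)\notin Z$, \emph{heavy} if $\alpha(w)\in Z$, and \emph{dead} if $\alpha(w)\in Z'$. The empty word is light. Evaluating $w$ in $M/Z$ tells whether $w$ is light, and gives $\alpha(w)$ if it is.

\begin{lemma}\label{lem:cut}
The following properties hold.
\begin{enumerate}
\item\label{c:ends} The value of a heavy word that is not dead is determined by the values of its shortest heavy prefix and its shortest heavy suffix.
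\item\label{c:split} Let $s,t\in M$ and $m\in Z$. Then $smt\in Z'$ if and only if $sm\in Z'$ or $mt\in Z'$.
\item\label{c:find} On heavy words of length $n$, a procedure of price $O(E\sqrt n)$ finds the length and the value of the shortest heavy prefix. The same holds for suffixes.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{c:ends}, the values of the word, the prefix and the suffix all belong to the layer. Hence, they are $\mathscr J$-equivalent. By Lemma~\ref{lem:green}, the prefix gives the $\mathscr R$-class, the suffix gives the $\mathscr L$-class, and these two classes give the value.

For Item~\ref{c:split}, one direction holds since $Z'$ is an ideal. Conversely, assume that $sm,mt\notin Z'$. Then $m$ and $sm$ belong to the layer, so that $sm\Lr m$. It follows that $smt\Lr mt$, whence $smt\notin Z'$.

For Item~\ref{c:find}, we maintain a light prefix $p$ of known value, followed by a factor $u$ such that $pu$ is heavy. If $|u|=1$, we read this letter. Otherwise, we cut $u$ into halves $u_1u_2$ and evaluate $u_1$ in $M/Z$. This tells whether $pu_1$ is heavy. If so, we continue with $(p,u_1)$. If not, we know $\alpha(pu_1)$ and continue with $(pu_1,u_2)$. The lengths of the evaluated factors decrease geometrically.
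\end{proof}

The main task is to decide whether a word is dead. We fix $n$. For $x\in A^n$ and an interval of positions $I$, we write $x[I]$ for the corresponding factor. Given two contexts $s,t\in M$, let,
\[
F_{I,s,t}(x)=\big[\,s\,\alpha(x[I])\,t\in Z'\,\big].
\]
By Item~\ref{c:split}, cutting $I$ at a heavy factor of known value turns $F_{I,s,t}$ into a disjunction of two functions of the same kind, on disjoint intervals. Such a disjunction entails no loss. We therefore have to control only the price of finding the cuts. This price is low when heavy factors are widely spread, which we measure as follows.

A \emph{window} is an interval of the form $\{a2^j+1,\dots,(a+1)2^j\}$ with $a,j\geq0$. Two windows are either nested or disjoint. We call a window $W$ \emph{heavy} when $x[W]$ is. The \emph{mass} of $I$ is,
\[
\mu_x(I)=\sum_{W\subseteq I\text{ heavy window}}\sqrt{|W|}.
\]
A position $z$ belongs to at most one window of each length. Hence,
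\begin{equation}\label{eq:point}
\sum_{W\subseteq I\text{ window},\ z\in W}\sqrt{|W|}\ \leq\ 4\sqrt{|I|}.
\end{equation}
For every integer $\kappa\geq1$, let $D(I,\kappa)=\{x\in A^n\mid\mu_x(I)\leq\kappa^{17}\sqrt{|I|}\}$.

\begin{lemma}\label{lem:main}
There exists an absolute constant $C_1$ such that, with $\lambda=C_1E$, the following holds for all $I,s,t$ and $\kappa$:
\[
\cost{F_{I,s,t}|_{D(I,\kappa)}}^2\ \leq\ \lambda^2\,|I|\,\Big(1-\frac1{2\kappa}\Big).
\]
\end{lemma}

This lemma implies Theorem~\ref{thm:layer}. Indeed, $D(I,\kappa)=A^n$ for large $\kappa$, so that deciding whether a word of length $n$ is dead has cost at most $\lambda\sqrt n$. If the word is not dead, we evaluate it in $M/Z$. If it turns out to be heavy, we recover its value with Items~\ref{c:ends} and~\ref{c:find} of Lemma~\ref{lem:cut}. This procedure evaluates the word in $M/Z'$ at price $O(E\sqrt n)$, as desired.

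\subsection{Proof of Lemma~\ref{lem:main}}

We use three absolute constants $\kappa_0$, $R$ and $C_1$. Each of them is chosen large enough with respect to the previous ones. The induction is on two parameters, the first being the more important:
\begin{enumerate}
\item the length $\ell=|I|$,
\item the integer $\kappa$.
\end{enumerate}
When $\ell\leq R$, we read all letters of $x[I]$. The cost is then at most $2\ell\leq2\sqrt{R\ell}\leq\lambda\sqrt{\ell/2}$, which suffices. From now on, we assume that $\ell>R$. There are two cases.

\paragraph{First case: $\kappa\leq\kappa_0$.} Here, heavy factors are scarce, and most of $I$ can be discarded. Let $w$ be the power of two such that $\ell/(2R)<w\leq\ell/R$. The windows of length $w$ cut $I$ into at most $2R+2$ pieces, all but two of which are full windows. For $x\in D(I,\kappa)$, at most $\kappa_0^{17}\sqrt{\ell/w}$ of these full windows are heavy. Therefore, the heavy pieces have total length at most,
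\[
\kappa_0^{17}\sqrt{\ell w}+2w\ \leq\ \big(\kappa_0^{17}/\sqrt R+2/R\big)\,\ell\ \leq\ \ell/4,
\]
by the choice of $R$.

We evaluate each piece in $M/Z$. For each heavy piece, we find the values of its shortest heavy prefix and suffix. This procedure has price $O(RE\sqrt\ell)$. Consider one of its leaves. If some heavy piece is dead, then $F_{I,s,t}=1$. If none is, Lemma~\ref{lem:cut} shows that the answers determine $\alpha(x[I])$. Hence, at this leaf, $F_{I,s,t}$ is either constant or equal to the disjunction of the functions $F_{I',1,1}$ over the heavy pieces $I'$.

These pieces are shorter than $I$, so that $\cost{F_{I',1,1}}^2\leq\lambda^2|I'|$ by induction. By Lemma~\ref{lem:rules}, the cost of $F_{I,s,t}$ on $D(I,\kappa)$ is at most,
\[
O(RE\sqrt\ell)+\lambda\sqrt\ell/2\ \leq\ \lambda\sqrt{\ell/2},
\]
by the choice of $C_1$. Since $1/2\leq1-1/(2\kappa)$, this case is settled.

\paragraph{Second case: $\kappa>\kappa_0$.} We \emph{select} each window $W\subseteq I$ independently, with probability $\kappa^{-13}\sqrt{|W|/\ell}$. Let $D'$ be the random set of all $x\in D(I,\kappa)$ for which the following conditions hold:
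\begin{enumerate}
\item[(a)] The lengths of the selected windows sum to at most $4\kappa^{-12}\ell$.
\item[(b)] At most $\kappa^5$ selected windows are heavy.
\item[(c)] Every interval $I'\subseteq I$ containing no selected heavy window satisfies $\mu_x(I')\leq3\kappa^{14}\sqrt\ell$.
\end{enumerate}

We first check that $\Pr(x\notin D')\leq3/\kappa$ for each $x\in D(I,\kappa)$. Summing~\eqref{eq:point} over $z\in I$ gives $\sum_{W\subseteq I}|W|^{3/2}\leq4\ell^{3/2}$. Hence, the sum in (a) has expectation at most $4\kappa^{-13}\ell$. The number in (b) has expectation $\kappa^{-13}\mu_x(I)/\sqrt\ell\leq\kappa^4$. By Markov's inequality, each of these two conditions fails with probability at most $1/\kappa$.

For (c), cut $I$ from left to right into \emph{blocks}, each as short as possible with mass at least $\kappa^{14}\sqrt\ell$, followed by a possibly empty remainder of smaller mass. There are at most $\kappa^3$ blocks. By~\eqref{eq:point}, each has mass at most $(\kappa^{14}+4)\sqrt\ell$. A given block contains no selected heavy window with probability at most $\exp(-\kappa^{-13}\kappa^{14})=e^{-\kappa}$. Thus, except with probability $\kappa^3e^{-\kappa}\leq1/\kappa$, every block contains one. In that event, an interval $I'$ as in (c) contains no block, and meets at most two consecutive parts. We bound the windows that straddle their boundary with~\eqref{eq:point}, and get $\mu_x(I')\leq(2\kappa^{14}+12)\sqrt\ell\leq3\kappa^{14}\sqrt\ell$.

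We now fix a selection such that $D'\neq\emptyset$, and bound the cost of $F_{I,s,t}$ on $D'$. Testing whether a window $W$ is heavy has cost at most $2E\sqrt{|W|}$. By (a) and Item~\ref{r:first} of Lemma~\ref{lem:rules}, finding the next heavy window in a fixed list of the selected ones has cost $O(E\kappa^{-6}\sqrt\ell)$. By (b), we find them all in at most $\kappa^5+1$ rounds. Those that are minimal for inclusion are pairwise disjoint. In each of them, we find the shortest heavy prefix and its value, at price $O(E\kappa^{-6}\sqrt\ell)$ again. We call these prefixes the \emph{pivots}. Altogether, the procedure has price $O(E\sqrt\ell/\kappa)$, which is at most $\lambda\sqrt\ell/(2\kappa)$ by the choice of $C_1$.

Consider a leaf of this procedure. Removing the pivots from $I$ leaves intervals $I_1,\dots,I_r$, possibly empty, with $r\leq\kappa^5+1$. Let $m_1,\dots,m_{r-1}$ be the values of the pivots, $m_0=s$ and $m_r=t$. Applying Item~\ref{c:split} of Lemma~\ref{lem:cut} repeatedly, we get at this leaf,
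\[
F_{I,s,t}=\bigvee_{i=1}^rF_{I_i,m_{i-1},m_i}.
\]
Empty intervals contribute constant functions, and we ignore them. Let $\theta_i=|I_i|/\ell$. Every selected heavy window contains a pivot, and is therefore contained in no $I_i$. By (c), all inputs at this leaf belong to $D(I_i,\kappa_i)$, where,
\[
\kappa_i=\Big\lceil\big(3\kappa^{14}\theta_i^{-1/2}\big)^{1/17}\Big\rceil .
\]
Call $I_i$ \emph{long} if $\theta_i\geq1/(2r)$. In that case, $\theta_i^{-1/2}\leq2\kappa^{5/2}$, so that $\kappa_i\leq\lceil(6\kappa^{33/2})^{1/17}\rceil\leq\kappa/100$ by the choice of $\kappa_0$. In particular, induction applies to every pair $(I_i,\kappa_i)$: either $I_i$ is shorter than $I$, or it is long and $\kappa_i<\kappa$.

Let $\sigma\leq1/2$ be the sum of the $\theta_i$ over the intervals that are not long. By induction and Item~\ref{r:or} of Lemma~\ref{lem:rules}, the squared cost of $F_{I,s,t}$ at this leaf is at most,
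\[
\lambda^2\ell\sum_i\theta_i\Big(1-\frac1{2\kappa_i}\Big)
\ \leq\ \lambda^2\ell\Big(\sigma+(1-\sigma)\Big(1-\frac{50}\kappa\Big)\Big)
\ \leq\ \lambda^2\ell\Big(1-\frac{25}\kappa\Big).
\]
The cost at each leaf is thus at most $\lambda\sqrt\ell\,(1-12/\kappa)$. Adding twice the price of the procedure shows that the cost on $D'$ is at most $\lambda\sqrt\ell\,(1-11/\kappa)$. Finally, Item~\ref{r:random} of Lemma~\ref{lem:rules} with $\delta=3/\kappa$ gives,
\[
\cost{F_{I,s,t}|_{D(I,\kappa)}}\ \leq\ \lambda\sqrt\ell\ \frac{1-11/\kappa}{1-9/\kappa}\ \leq\ \lambda\sqrt\ell\,\Big(1-\frac2\kappa\Big).
\]
Squaring this inequality completes the proof of Lemma~\ref{lem:main}.\qed

\section{Query complexity of unambiguous polynomial closure}\label{sec:upol}

A monoid of size $N$ may have $\mathscr J$-depth $N$. Hence, we need a way to cross many layers at once. This is the purpose of the second transfer theorem. We write $\CC M$ for the monoid algebra of $M$.

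\begin{theorem}\label{thm:nil}
Let $\varphi:M\to M'$ be a surjective morphism and let $\fa$ be the kernel of the induced map $\CC M\to\CC M'$. If $\fa^{L+1}=0$ for some $L\geq1$, then $\tau(M)\leq64L^3\,\tau(M')$.
\end{theorem}

Let us explain why this is a statement about $\upol$. Let $\Cs$ be the class of languages recognized by $\varphi\circ\alpha$. For this class, the algebraic characterization of~\cite{pz} states that all languages recognized by $\alpha$ belong to $\upol(\Cs)$ if and only if,
\[
s^{\omega+1}=s^\omega ts^\omega\quad\text{for all $s,t\in M$ such that $\varphi(s)=\varphi(t)$.}
\]
In particular, $ete=e$ whenever $e$ is idempotent and $\varphi(e)=\varphi(t)$. This means that the preimage of each idempotent of $M'$ is a locally trivial semigroup. By~\cite{amsv}, the latter property is equivalent to the nilpotency of $\fa$. As $\CC M$ has dimension $|M|$, we then have $\fa^{|M|}=0$, which yields the following corollary.

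\begin{corollary}\label{cor:upol}
If all languages recognized by $\alpha$ belong to $\upol(\Cs)$, then $\tau(M)\leq64|M|^3\,\tau(M')$.
\end{corollary}

In Section~\ref{sec:size}, it will be crucial that the loss in Theorem~\ref{thm:nil} depends on $L$ rather than on $|M|$. The proof needs a lemma on decision trees. It adapts an argument of Midrij\=anis~\cite{mid}, itself a refinement of one by Nisan and Smolensky, to non-Boolean variables and values. Given finite sets $X_1,\dots,X_m$, a complex function on $X_1\times\dots\times X_m$ has \emph{degree at most $L$} if it is a sum of functions that each depend on at most $L$ coordinates.

\begin{lemma}\label{lem:tree}
Let $f$ be a function on $X_1\times\dots\times X_m$ such that $[f=z]$ has degree at most $L$ for each value $z$. Then $f$ is computed by a deterministic decision tree that reads at most $2L^3$ coordinates.
\end{lemma}

\begin{proof}
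By linearity, every complex function of the value of $f$ has degree at most $L$. After renaming its values, we may thus assume that $f$ is itself a complex function of degree at most $L$. Choose a base point in each $X_i$. The monomials $\prod_{i\in S}[s_i=a_i]$, where no $a_i$ is a base point, form a basis of the space of functions. Those with $|S|\leq L$ span the functions of degree at most $L$.

The tree works in rounds. As long as the restriction of $f$ given by the previous answers is not constant, it picks a monomial of this restriction with $|S|$ maximal, and reads the coordinates in $S$. It remains to show that there are at most $2L^2$ rounds on each input $s$.

Consider a round and its set $S$. Fix all unread coordinates outside $S$ to their values in $s$. By maximality of $|S|$, the coefficient of the chosen monomial does not change. Hence, some modification of $s$ inside $S$ changes the value of $f$. The sets $S$ of the $r$ rounds are pairwise disjoint. For $b\in\{0,1\}^r$, let $s^b$ be obtained from $s$ by applying the modifications indicated by $b$, and let $g(b)=[f(s^b)\neq f(s)]$. This Boolean function has degree at most $L$. It equals $0$ at the origin and $1$ at all inputs of Hamming weight one. Nisan and Szegedy~\cite{ns} proved that this forces $r\leq2L^2$.
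\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $E=\tau(M')$, which we may assume to be finite. Let $q=2L^3$, $m=32q^2$ and $\lambda=32qE$. We prove that $\cost{\alpha|_{A^n}}\leq\lambda\sqrt n$ by induction on $n$. If $n<m$, reading all letters gives a cost of at most $2n\leq\lambda\sqrt n$.

Otherwise, cut the word into $m$ pieces $w_1,\dots,w_m$ of length at most $\lceil n/m\rceil\leq2n/m<n$. We first evaluate all pieces in $M'$, at price at most $mE\sqrt{2n/m}=8qE\sqrt n$. The answers determine fibers $X_1,\dots,X_m$ of $\varphi$ such that $\alpha(w_i)\in X_i$.

Fix $t_i\in X_i$ for each $i$. For every $(s_1,\dots,s_m)\in X_1\times\dots\times X_m$, we have $s_i-t_i\in\fa$ and,
\[
s_1\cdots s_m=\big(t_1+(s_1-t_1)\big)\cdots\big(t_m+(s_m-t_m)\big)\quad\text{in }\CC M.
\]
Expand this product. Since $\fa$ is an ideal and $\fa^{L+1}=0$, the terms with more than $L$ differences vanish. Each remaining term depends on at most $L$ coordinates. Taking the coefficient of $z\in M$ shows that $[s_1\cdots s_m=z]$ has degree at most $L$.

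By Lemma~\ref{lem:tree}, the value of the word is now found by adaptively evaluating at most $q$ pieces in $M$. By induction, this has price at most $q\lambda\sqrt{2n/m}=\lambda\sqrt n/4$. Altogether, the cost is at most $2(8qE+\lambda/4)\sqrt n=\lambda\sqrt n$.
\end{proof}

\section{Aperiodic monoids of a given size}\label{sec:size}

We now combine the two transfer theorems to obtain the main result.

\begin{theorem}\label{thm:size}
If $M$ is aperiodic and has $N$ elements, then $\tau(M)\leq2^{O(N^{1/3})}$. Hence, words of length $n$ can be evaluated in $M$ with $2^{O(N^{1/3})}\sqrt n$ quantum queries.
\end{theorem}

\begin{corollary}\label{cor:size}
Let $N$ be large enough and let $n\geq2^{N^{1/3}}$. The largest quantum query complexity of multiplying $n$ elements of an aperiodic monoid of size at most $N$ is $2^{\Theta(N^{1/3})}\sqrt n$.
\end{corollary}

\begin{proof}
For the lower bound, we use the monoid $D_k$ with $k=\lfloor N^{1/3}\rfloor-2$, as in~\cite{ls}. It has at most $N$ elements, and Theorem~\ref{thm:lower} applies. When $n$ is odd, we pad the input with the identity.
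\end{proof}

The remainder of the section proves Theorem~\ref{thm:size}. We build a tower of quotients of $M$. Each step consists of parallel applications of Theorem~\ref{thm:layer}, followed by one application of Theorem~\ref{thm:nil}. Step $j$ loses a factor polynomial in a number $b_j$, and a dimension count gives $\sum_jj^2b_j\leq N$.

\subsection{Simple modules and idempotent depth}

Modules are finite-dimensional left $\CC M$-modules, and simple modules are taken up to isomorphism. We rely on standard facts about finite-dimensional complex algebras, for which we refer to~\cite{ste}. The radical of such an algebra is the set of elements that annihilate all simple modules, and it is nilpotent. Moreover, one can attach to each simple module $V$ a primitive idempotent $\varepsilon_V\in\CC M$, so that these idempotents are pairwise orthogonal and the following holds. First, $V$ is a composition factor of a module $W$ if and only if $\varepsilon_VW\neq0$. Second,
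\begin{equation}\label{eq:cartan}
N=\sum_{V,V'\text{ simple}}\dim V\cdot\dim V'\cdot\dim(\varepsilon_V\,\CC M\,\varepsilon_{V'}).
\end{equation}

For a simple module $V$, let $M_V$ be the image of $M$ in $\operatorname{End}(V)$. Idempotents are ordered by letting $f\leq e$ when $ef=fe=f$. The \emph{idempotent depth} $\idp(M')$ of a monoid $M'$ is the largest $r$ such that $M'$ contains a chain of idempotents $e_0>\dots>e_r$.

\begin{lemma}\label{lem:idp}
The following properties hold.
\begin{enumerate}
\item\label{i:quot} Taking a quotient does not increase the idempotent depth.
\item\label{i:dim} For every simple module $V$, we have $\idp(M_V)\leq\dim V$.
\item\label{i:step} If $M_V$ is nontrivial, it has a quotient $M'_V$ such that $\idp(M'_V)<\idp(M_V)$ and $\tau(M_V)\leq C_0\,\tau(M'_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{i:quot}, we lift a chain $f_0>\dots>f_r$ of the quotient. Let $s_i$ be a preimage of $f_i$, and define $e_0=s_0^\omega$ and $e_{i+1}=(e_is_{i+1}e_i)^\omega$. Then $e_i$ is mapped to $f_i$ and $e_0>\dots>e_r$. Item~\ref{i:dim} holds because ranks strictly decrease along a chain of idempotent matrices.

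For Item~\ref{i:step}, let $0$ denote the zero matrix, and let $K$ be a $\mathscr J$-class of $M_V$ that is minimal among those other than $\{0\}$. Multiplying an element of $K$ by an element of $M_V$, on either side, gives an element of $K\cup\{0\}$. Hence, the span of $KV$ and the set $\{v\mid Kv=0\}$ are submodules. As $V$ is simple, they are equal to $V$ and to $\{0\}$, respectively. Consequently,
\begin{equation}\label{eq:faith}
\text{for every nonzero $g\in\operatorname{End}(V)$, there exist $x,y\in K$ such that $xgy\neq0$.}
\end{equation}

Assume that $0\notin M_V$. For $x,y\in K$ and $s\in M_V$, both $xsy$ and $xy$ then belong to $K$. By Lemma~\ref{lem:green}, both are $\mathscr R$-equivalent to $x$ and $\mathscr L$-equivalent to $y$, so that they are equal. By~\eqref{eq:faith}, we get $s-1=0$ for all $s\in M_V$, a contradiction. Thus, $0\in M_V$.

Let $Z=K\cup\{0\}$ and $M'_V=M_V/Z$. If $1\notin Z$, Theorem~\ref{thm:layer} with $Z'=\{0\}$ gives $\tau(M_V)\leq C_0\,\tau(M'_V)$. Otherwise, $M_V=\{1,0\}$ and $\tau(M_V)\leq2$, so that the same inequality holds.

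It remains to compare the depths. Let $r=\idp(M'_V)$. If $r=0$, the chain $1>0$ suffices. Otherwise, $M_V$ contains a chain $e_0>\dots>e_{r-1}$ outside $Z$. Let $f=e_{r-1}$. By~\eqref{eq:faith} for $g=1$ and Lemma~\ref{lem:green}, $K$ contains an idempotent $e$. By~\eqref{eq:faith} for $g=f$, we have $e\Jle f$, say $e=xfy$. Then $e'=fyexf$ is an idempotent such that $e'\leq f$ and $xe'y=e$. Hence, $e'\in K$, and the chain $e_0>\dots>e_{r-1}>e'>0$ shows that $\idp(M_V)\geq r+1$.
\end{proof}

\subsection{A tower of quotients}

For every $j\geq0$, we define the following objects:
\begin{itemize}
\item $\Gamma_j$ is the image of $M$ in the product of all $M_V$ such that $\idp(M_V)\leq j$.
\item $\Ss_j$ is the set of all simple modules on which $M$ acts through its quotient $\Gamma_j$.
\item $B_j$ is the quotient of $\CC M$ by the ideal generated by the $\varepsilon_V$ for $V\notin\Ss_j$.
\item $M_j$ is the image of $M$ in $B_j$.
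\end{itemize}
Observe that $\Ss_j$ contains every simple module $V$ such that $\idp(M_V)\leq j$. The $B_j$-modules are exactly the modules whose composition factors all belong to $\Ss_j$. Since $\Ss_{j-1}\subseteq\Ss_j$, the monoid $M_{j-1}$ is a quotient of $M_j$.

\begin{lemma}\label{lem:tower}
The following properties hold for every $j\geq0$.
\begin{enumerate}
\item\label{t:iso} The natural map $\CC M_j\to B_j$ is an isomorphism.
\item\label{t:quot} Let $M'$ be either $\Gamma_j$, or a quotient of $M$ such that $\idp(M')\leq j$. Then the morphism $M\to M'$ factors through $M_j$.
\item\label{t:ends} The monoid $M_0$ is trivial, and $M_N=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{t:iso} uses the classical argument on tensor powers of a faithful representation (see~\cite{ste}). Let $W$ be $B_j$, viewed as a module, so that $M_j$ embeds in $\operatorname{End}(W)$. The entries of $s^{\otimes i}$ are the monomials of degree $i$ in the entries of $s$. Moreover, polynomials of degree less than $N$ interpolate every function on at most $N$ points. Hence, $\CC M_j$ acts faithfully on $U=\bigoplus_{0\leq i<N}W^{\otimes i}$.

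A composition series of $W$ induces a filtration of $U$ whose quotients are tensor products of members of $\Ss_j$. The monoid $M$ acts on such products through $\Gamma_j$. Thus, all composition factors of $U$ belong to $\Ss_j$. It follows that for $V\notin\Ss_j$, the idempotent $\varepsilon_V$ annihilates $U$, and is therefore mapped to zero in $\CC M_j$. The map $\CC M\to\CC M_j$ then factors through $B_j$, which provides the required inverse.

For Item~\ref{t:quot}, every simple module $V$ of $M'$ belongs to $\Ss_j$. For $M'=\Gamma_j$, this is the definition. In the other case, $M_V$ is a quotient of $M'$, and $\idp(M_V)\leq j$ by Lemma~\ref{lem:idp}. Hence, $\CC M'$ is a $B_j$-module. Since $M'$ acts faithfully on it, the claim follows.

We turn to Item~\ref{t:ends}. By Item~\ref{i:step} of Lemma~\ref{lem:idp}, $\Gamma_0$ is trivial, so that $\Ss_0$ contains only the trivial module. If the aperiodic monoid $M_0$ were nontrivial, $s\mapsto[s=1]$ would define another simple module of $\CC M_0=B_0$. Finally, all simple modules have dimension at most $N$, and thus belong to $\Ss_N$. Therefore, $B_N=\CC M$.
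\end{proof}

For $j\geq1$, we call \emph{new} the modules in $\Ss_j\setminus\Ss_{j-1}$. Let $\varepsilon_j$ be the sum of the $\varepsilon_V$ over these modules, and let $b_j=\dim(\varepsilon_j\,\CC M\,\varepsilon_j)$. There are at most $b_j$ new modules. In particular, $M_j=M_{j-1}$ when $b_j=0$. A new module $V$ satisfies $\dim V\geq\idp(M_V)\geq j$. Hence, \eqref{eq:cartan} yields,
\begin{equation}\label{eq:budget}
\sum_{j\geq1}j^2\,b_j\ \leq\ N.
\end{equation}

\begin{lemma}\label{lem:step}
There exists an absolute constant $C_2\geq1$ such that $\tau(M_j)\leq C_2\,b_j^4\,\tau(M_{j-1})$ whenever $b_j\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of new modules $V$ such that $\idp(M_V)=j$. Let $M'$ be the image of $M$ in $M_{j-1}\times\prod_{V\in\mathcal V}M_V$. This is a quotient of $M_j$. We go from $M_{j-1}$ to $M'$ with Theorem~\ref{thm:layer}, and from $M'$ to $M_j$ with Theorem~\ref{thm:nil}.

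For $V\in\mathcal V$, the monoid $M'_V$ of Lemma~\ref{lem:idp} has idempotent depth at most $j-1$. By Lemma~\ref{lem:tower}, it is a quotient of $M_{j-1}$. Thus, Lemma~\ref{lem:join} gives $\tau(M_V)\leq2C_0\,\tau(M_{j-1})$. Since $|\mathcal V|\leq b_j$, the same lemma gives,
\[
\tau(M')\ \leq\ 2(1+2C_0b_j)\,\tau(M_{j-1}).
\]

Let $\fa$ be the kernel of the map $B_j=\CC M_j\to\CC M'$, and let $\fr$ be the radical of $B_j$. The ideal $\fa$ is mapped to zero in $\CC M_{j-1}=B_{j-1}$, so that $\fa\subseteq B_j\varepsilon_jB_j$. Next, every simple module $V$ with $\idp(M_V)\leq j$ belongs to $\Ss_{j-1}$ or to $\mathcal V$. As $\Gamma_{j-1}$ is a quotient of $M_{j-1}$, it follows that $\Gamma_j$ is a quotient of $M'$. Hence, $\fa$ annihilates all modules in $\Ss_j$, which means that $\fa\subseteq\fr$. We use these two inclusions alternately to get,
\[
\fa^{2b_j+1}\ \subseteq\ B_j\varepsilon_jB_j\,\big(\fr\,B_j\varepsilon_jB_j\big)^{b_j}\ \subseteq\ B_j\,(\varepsilon_j\fr\,\varepsilon_j)^{b_j}B_j .
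\]
Now, $\varepsilon_j\fr\,\varepsilon_j$ is a nilpotent ideal of the algebra $\varepsilon_jB_j\varepsilon_j$, whose dimension is at most $b_j$. Its $b_j$-th power is therefore zero. Theorem~\ref{thm:nil} applies with $L=2b_j$ and yields $\tau(M_j)\leq512\,b_j^3\,\tau(M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $k=N^{1/3}$ and let $P$ be the set of all $j\geq1$ such that $b_j\geq1$. By Lemmas~\ref{lem:tower} and~\ref{lem:step},
\[
\ln\tau(M)\ \leq\ |P|\ln C_2+4\sum_{j\in P}\ln b_j .
\]
By~\eqref{eq:budget}, at most $N/k^2=k$ elements of $P$ exceed $k$. Hence, $|P|\leq2k$. Moreover, the inequality $\ln y\leq y$ for $y=j^2b_j/k^2$ gives $\ln b_j\leq j^2b_j/k^2+2\ln(k/j)$. The last term is negative for $j>k$. Using~\eqref{eq:budget} again, we obtain,
\[
\sum_{j\in P}\ln b_j\ \leq\ \frac N{k^2}+2\int_0^k\ln\frac kt\,dt\ =\ 3k .
\]
Therefore, $\ln\tau(M)\leq(2\ln C_2+12)\,N^{1/3}$. The bound on queries follows from Theorem~\ref{thm:adv}.
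\end{proof}

\section{Conclusion}

We determined how the quantum query complexity of aperiodic monoids grows, up to constants in the exponents. For long enough words, the worst case is $2^{\Theta(N^{1/3})}\sqrt n$ in terms of the size $N$, and $2^{\Theta(h)}\sqrt n$ in terms of the $\mathscr J$-depth $h$. The Dyck languages are extremal for both measures. Along the way, we proved that unambiguous polynomial closure increases the constant in front of $\sqrt n$ by a factor that is only polynomial in the size of the monoid.

Our results concern queries only. We make no claim about running time, and we did not try to optimize the constants. A natural next step is to measure a language by the number $s$ of states of a counter-free deterministic automaton. The transition monoid then has at most $s^s$ elements and idempotent depth less than $s$. Hence, the tower of Section~\ref{sec:size} stops after $s$ steps and gives the bound $2^{O(s^2\log s)}\sqrt n$, while the Dyck languages give $2^{\Omega(s)}\sqrt n$. We leave this gap open.

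\end{document}
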